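\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title[The stable isomorphism theorem]{A short proof of the stable
isomorphism theorem for dual operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eleftherakis and Paulsen that, for
unital dual operator algebras, $\Delta$-equivalence is the same as stable
isomorphism. The stable isomorphism is conjugation by the polar part of
$v_1+v_2^*,$ where $v_1,v_2$ are creation operators with coefficients in
the given ternary ring of operators and in its adjoint. One norm
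inequality shows that this polar part is unitary.
\end{abstract}

\maketitle

\section{Introduction}

By an \textbf{isomorphism} of dual operator algebras we mean a completely
isometric algebra isomorphism which is a $w^*$-homeomorphism. If the matrix
algebras $M_I(A)$ and $M_I(B)$ are isomorphic for some nonempty index set
$I,$ one says that $A$ and $B$ are \textbf{stably isomorphic}. For
$W^*$-algebras this relation is Rieffel's Morita equivalence; see
\cite[Section 8.5]{b}. Eleftherakis \cite{ele1, ele2} introduced the
following nonselfadjoint versions of Morita equivalence, which we take in
the form used in \cite{ep}. The $w^*$-closed linear span of a set $S$ is
written $[S]^{-w^*}.$

\begin{definition}
A linear space $\cl M\subset B(H,K)$ is a \textbf{ternary ring of
operators (TRO)} when $\cl M\cl M^*\cl M\subset\cl M.$ Two $w^*$-closed
algebras $A\subset B(H),$ $B\subset B(K)$ are \textbf{TRO equivalent} when
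some such $\cl M$ satisfies
\begin{equation}\label{tro}
A=[\cl M^*B\cl M]^{-w^*},\qquad B=[\cl MA\cl M^*]^{-w^*}.
\end{equation}
\end{definition}

A \textbf{normal representation} is a $w^*$-continuous, completely
contractive homomorphism into some $B(H).$

\begin{definition}\label{delta}
Unital dual operator algebras $A,B$ are \textbf{$\Delta$-equivalent} when
$\alpha(A)$ is TRO equivalent to $\beta(B)$ for some completely isometric
normal representations $\alpha$ of $A$ and $\beta$ of $B.$
\end{definition}

Eleftherakis and Paulsen \cite[Theorem 3.2]{ep} showed that
$\Delta$-equivalence coincides with stable isomorphism. They construct the
isomorphism from a module version of the normal Haagerup tensor product
and an Eilenberg swindle. Blecher and Kraus \cite[Theorem 4.3]{bk} gave a
short proof of a variant, running the swindle inside the theory of
$w^*$-rigged modules. The simplest earlier proof that we know, and the
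closest to ours, is due to Koutsonikos-Kouloumpis
\cite[Theorem 4.3, Corollary 4.4]{kk}, who showed that the isomorphism is
implemented by a unitary. There the swindle is turned into a formula. The
unitary is a sum of two fourfold products, made from a row and a column
over $\cl M,$ the associated projections and their complements, two
shifts, and an identification of $\ell^2_J$ with
$\ell^2_J\otimes\ell^2\otimes\ell^2_J.$ Its unitarity rests on six
operator identities. For the other implication, both \cite{ep} and
\cite{kk} appeal to the transitivity of $\Delta$-equivalence, which is
itself a theorem.

We start from the same row and column, and we too look for a unitary.
But we need no swindle, no comparison theory of projections and no
cardinal arithmetic. It is enough to find a matrix over $\cl M$ which is
injective and has dense range, and for the matrix that we choose both
properties come from the single inequality (\ref{key}). Transitivity is
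not needed either.

Obtaining a unitary by polar decomposition in this way is the device used
by Mingo and Phillips \cite{mp} for Kasparov's stabilization theorem. Our
matrix is a version, with operator coefficients, of the Fock space model
of Voiculescu's circular element, whose polar decomposition is studied in
\cite{v, sh}. We borrow these two ideas but use no result from these
papers.

We fix some notation. Let $H^I$ be the Hilbert space of square summable
families $(\xi_i)_{i\in I}$ in $H.$ For a $w^*$-closed subspace
$X\subset B(H,K),$ the space $M_I(X)$ consists of the operators in
$B(H^I,K^I)$ all of whose matrix entries lie in $X;$ it is again
$w^*$-closed. To pass between abstract and concrete algebras we use the
usual facts \cite{b, lm}. Every dual operator algebra $A$ has a completely
isometric normal representation, which can be chosen unital if $A$ is
unital. Any completely isometric normal representation $\alpha$ is an
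isomorphism onto a $w^*$-closed algebra, and applied entrywise it gives an
isomorphism of $M_I(A)$ onto $M_I(\alpha(A)).$

We dispose first of the easier implication, by viewing the two algebras
as full corners of a third, in the manner of \cite{bgr}.

\begin{proposition}\label{easy}
Stably isomorphic unital dual operator algebras are $\Delta$-equivalent.
\end{proposition}
\noindent\textbf{Proof.}
Represent the algebras unitally as $A\subset B(H),$ $B\subset B(K).$ Put
$L=K^I,$ $\cl C=M_I(B)\subset B(L),$ and let $\gamma:M_I(A)\to\cl C$ be an
isomorphism. With $E_{ij}$ the scalar matrix units, set
$$e_{ij}=\gamma(1_H\otimes E_{ij}),\qquad f_{ij}=1_K\otimes E_{ij}.$$
A unital contractive homomorphism on a $C^*$-algebra sends unitaries to
unitaries, and so preserves adjoints. Applying this to the scalar matrices
we get $e_{ij}^*=e_{ji}.$ Thus the $e_{ij}$ and the $f_{ij}$ lie in the
$*$-algebra $\cl D=\cl C\cap\cl C^*.$ Also $\sum_ie_{ii}=\sum_if_{ii}=1_L$
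in the $w^*$-topology.

Fix $o\in I$ and write $e=e_{oo},$ $f=f_{oo}.$ Then
$$\alpha(a)=\gamma(a\otimes E_{oo})|_{eL},\qquad
\beta(b)=(b\otimes E_{oo})|_{fL}$$
are completely isometric normal representations of $A$ and $B,$ with
ranges $e\cl Ce\subset B(eL)$ and $f\cl Cf\subset B(fL).$ The space
$\cl M=f\cl De\subset B(eL,fL)$ is a TRO, and
$\cl M\alpha(A)\cl M^*\subset\beta(B).$ For $c\in\cl C$ we have the
iterated $w^*$-convergent sum
$$fcf=\sum_i\sum_j(fe_{io})(e_{oi}ce_{jo})(fe_{jo})^*,$$
whose terms lie in $\cl M\alpha(A)\cl M^*.$ Hence
$\beta(B)=[\cl M\alpha(A)\cl M^*]^{-w^*}.$ Exchanging the two systems of
matrix units gives $\alpha(A)=[\cl M^*\beta(B)\cl M]^{-w^*}.$
$\qquad\Box$

\medskip

It remains to go from a TRO equivalence to a stable isomorphism. The
unitary is constructed in Section 2 and applied in Section 3. Section 4
records a consequence for CSL algebras.

\section{Unitary matrices over a TRO.}

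Throughout this section $\cl M\subset B(H,K)$ is a $w^*$-closed TRO which
is \textbf{nondegenerate}: the sets $\cl MH$ and $\cl M^*K$ span dense
subspaces of $K$ and $H.$ We show that $M_I(\cl M)$ contains a unitary for
a suitable $I.$

If $X,Y,Z,\Omega$ are $w^*$-closed spaces of operators, then
\begin{equation}\label{prod}
XYZ\subset\Omega\quad\Longrightarrow\quad
M_I(X)M_I(Y)M_I(Z)\subset M_I(\Omega).
\end{equation}
Indeed, multiplication is separately $w^*$-continuous, so the $(i,l)$
entry of $xyz$ is the iterated $w^*$-convergent sum
$\sum_j\sum_kx_{ij}y_{jk}z_{kl}.$ In particular $M_I(\cl M)$ is a
$w^*$-closed TRO.

The next two lemmas are standard; compare \cite[Lemma 8.5.23]{b}. We prove
them so that the whole argument is in view.

\begin{lemma}\label{polar}
If $t=u|t|$ is the polar decomposition of an element of a $w^*$-closed TRO
$\cl N,$ then $u\in\cl N.$
\end{lemma}
\noindent\textbf{Proof.}
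We have $t(t^*t)^k\in\cl N$ for all $k\geq0.$ By polynomial approximation
$t(t^*t+\epsilon)^{-1/2}\in\cl N$ for $\epsilon>0.$ As $\epsilon\to0$
these contractions tend to $u$ strongly, hence in the $w^*$-topology.
$\qquad\Box$

\begin{lemma}\label{basis}
There are a nonempty set $J$ and families $(m_j)_{j\in J},$
$(n_j)_{j\in J}$ in $\cl M$ such that $\sum_jm_j^*m_j=1_H$ and
$\sum_jn_jn_j^*=1_K$ strongly.
\end{lemma}
\noindent\textbf{Proof.}
By Zorn's lemma there is a maximal set $\{m_j\}$ of nonzero partial
isometries in $\cl M$ with pairwise orthogonal initial projections. Let
$p=1_H-\sum_jm_j^*m_j.$ If $m\in\cl M$ then
$mp=m-\sum_jmm_j^*m_j\in\cl M.$ The polar part of $mp$ lies in $\cl M$ and
has initial projection below $p,$ so it is zero by maximality. Thus
$\cl Mp=0,$ and nondegeneracy gives $p=0.$ The same argument for $\cl M^*$
produces the $n_j^*.$ Add zeros to give the two families a common index
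set. $\qquad\Box$

\begin{theorem}\label{unitary}
Let $I$ be the set of finite words in the alphabet $J,$ including the
empty word $\emptyset.$ Then $M_I(\cl M)$ contains a unitary from $H^I$
onto $K^I.$
\end{theorem}
\noindent\textbf{Proof.}
Every nonempty word is uniquely of the form $js$ with $j\in J,$ $s\in I.$
Define $v_1:H^I\to K^I$ and $v_2:K^I\to H^I$ by
$$(v_1\xi)_{js}=m_j\xi_s,\qquad (v_2\eta)_{js}=n_j^*\eta_s,\qquad
(v_1\xi)_\emptyset=0,\qquad (v_2\eta)_\emptyset=0.$$
By Lemma \ref{basis} both are isometries. Each raises the length of words
by one, so their adjoints lower it by one. The entries of $v_1$ and of
$v_2^*$ lie in $\cl M,$ and we put
$$t=v_1+v_2^*\in M_I(\cl M).$$

Suppose that $t\xi=0,$ and let $\xi^{(d)}$ be the part of $\xi$ supported
on the words of length $d.$ The part of $t\xi$ supported on the words of
length $d+1$ is $v_1\xi^{(d)}+v_2^*\xi^{(d+2)}.$ It vanishes, so
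\begin{equation}\label{key}
\|\xi^{(d)}\|=\|v_1\xi^{(d)}\|=\|v_2^*\xi^{(d+2)}\|\leq\|\xi^{(d+2)}\|,
\qquad d\geq0.
\end{equation}
Since $\sum_d\|\xi^{(d)}\|^2<\infty,$ this forces $\xi=0.$

The adjoint $t^*=v_2+v_1^*$ has the same form, so it is injective too.
Therefore the polar part of $t$ is unitary, and it belongs to $M_I(\cl M)$
by Lemma \ref{polar}. $\qquad\Box$

\section{The main theorem}

We now conjugate by the unitary just constructed. This gives first the
spatial form of the theorem, which is due to Koutsonikos-Kouloumpis
\cite[Corollary 4.4]{kk}.

\begin{lemma}\label{spatial}
Let $A\subset B(H),$ $B\subset B(K)$ be $w^*$-closed algebras and let
$\cl M\subset B(H,K)$ be a nondegenerate $w^*$-closed TRO with
$\cl MA\cl M^*\subset B$ and $\cl M^*B\cl M\subset A.$ Then
$uM_I(A)u^*=M_I(B)$ for some set $I$ and some unitary $u:H^I\to K^I.$
\end{lemma}
\noindent\textbf{Proof.}
Take the unitary $u\in M_I(\cl M)$ of Theorem \ref{unitary}. By
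(\ref{prod}) we have $uM_I(A)u^*\subset M_I(B)$ and
$u^*M_I(B)u\subset M_I(A).$ $\qquad\Box$

\begin{theorem}[Eleftherakis--Paulsen]\label{main}
For unital dual operator algebras $A$ and $B$ the following are
equivalent:

(i) $A$ and $B$ are $\Delta$-equivalent;

(ii) $A$ and $B$ are stably isomorphic.
\end{theorem}
\noindent\textbf{Proof.}
Proposition \ref{easy} shows that (ii) implies (i). Assume (i). Replacing
the algebras by isomorphic copies, we may suppose that $A\subset B(H)$ and
$B\subset B(K)$ satisfy (\ref{tro}) for a TRO $\cl M.$ By separate
$w^*$-continuity of multiplication, the $w^*$-closure of $\cl M$ is a TRO
which still satisfies (\ref{tro}). So we take $\cl M$ to be $w^*$-closed.

Let $p$ and $q$ be the projections onto the closed spans of $\cl M^*K$ and
$\cl MH.$ Then $m=qmp$ for $m\in\cl M,$ and (\ref{tro}) gives $a=pap$ for
$a\in A$ and $b=qbq$ for $b\in B.$ We may therefore replace $H,K$ by
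$pH,qK,$ which makes $\cl M$ nondegenerate. With $u$ as in Lemma
\ref{spatial}, the map $x\mapsto uxu^*$ carries $M_I(A)$ onto $M_I(B).$
Being a unitary conjugation, it is multiplicative, completely isometric
and a $w^*$-homeomorphism. $\qquad\Box$

\begin{remark}\label{countable}
If $H$ and $K$ are separable, the orthogonal families in Lemma
\ref{basis} are countable. Then $J$ may be chosen countable, the set $I$
of words is countably infinite, and we obtain
$M_\infty(A)\cong M_\infty(B),$ as in \cite{ep}.
\end{remark}

\begin{remark}
The units of $A$ and $B$ played no part in the proof that (i) implies
(ii), and $u$ is constructed from $\cl M$ alone. So the argument also
applies to $w^*$-closed subspaces $X\subset B(H_1,H_2)$ and
$Y\subset B(K_1,K_2).$ Suppose that $\cl M_2X\cl M_1^*\subset Y$ and
$\cl M_2^*Y\cl M_1\subset X$ for nondegenerate $w^*$-closed TRO's
$\cl M_k\subset B(H_k,K_k).$ Using one alphabet for both, we get unitaries
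$u_k\in M_I(\cl M_k),$ and (\ref{prod}) gives $u_2M_I(X)u_1^*=M_I(Y).$
This recovers \cite[Theorem 4.3]{kk}, the spatial form of one half of the
main theorem of \cite{ept}.
\end{remark}

\section{An application to CSL algebras.}

A \textbf{CSL algebra} is the algebra of all operators which leave
invariant the ranges of a given commuting family of projections.
Eleftherakis \cite{ele3} proved that $\Delta$-equivalent CSL algebras on
separable Hilbert spaces are TRO equivalent; the result is quoted in
\cite[Theorem 4.2]{ep}. For these algebras, then, no change of
representation is needed. The following consequence can also be read off
from \cite{ep} and \cite{kk}.

\begin{corollary}
If $A$ and $B$ are stably isomorphic CSL algebras on separable Hilbert
spaces, then $M_\infty(A)$ and $M_\infty(B)$ are unitarily equivalent.
\end{corollary}
\noindent\textbf{Proof.}
By Proposition \ref{easy} and the result just quoted, $A$ and $B$ satisfy
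(\ref{tro}) for a TRO $\cl M,$ which we may take to be $w^*$-closed. Each
algebra contains the identity operator, so $\cl M$ is nondegenerate. Apply
Lemma \ref{spatial} and Remark \ref{countable}. $\qquad\Box$

\begin{thebibliography}{99}

\bibitem{bk} D.P. Blecher and J.E. Kraus, \emph{On a generalization of
$W^*$-modules}, arXiv:0910.5404.

\bibitem{b} D.P. Blecher and C. Le Merdy, \emph{Operator algebras and
their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{bgr} L.G. Brown, P. Green and M.A. Rieffel, \emph{Stable
isomorphism and strong Morita equivalence of $C^*$-algebras}, Pacific J.
Math. 71 (1977), 349--363.

\bibitem{ele1} G.K. Eleftherakis, \emph{TRO equivalent algebras}, Houston
J. Math. 38 (2012), 153--175.

\bibitem{ele2} G.K. Eleftherakis, \emph{A Morita type equivalence for dual
operator algebras}, J. Pure Appl. Algebra 212 (2008), 1060--1071.

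\bibitem{ele3} G.K. Eleftherakis, \emph{Morita type equivalences and
reflexive algebras}, J. Operator Theory 64 (2010), 3--17.

\bibitem{ep} G.K. Eleftherakis and V.I. Paulsen, \emph{Stably isomorphic
dual operator algebras}, Math. Ann. 341 (2008), 99--112; arXiv:0705.2921.

\bibitem{ept} G.K. Eleftherakis, V.I. Paulsen and I.G. Todorov,
\emph{Stable isomorphism of dual operator spaces}, J. Funct. Anal. 258
(2010), 260--278; arXiv:0812.2639.

\bibitem{kk} N. Koutsonikos-Kouloumpis, \emph{Morita equivalence and
stable isomorphism via unitary operators}, arXiv:2512.03956.

\bibitem{lm} C. Le Merdy, \emph{An operator space characterization of dual
operator algebras}, Amer. J. Math. 121 (1999), 55--63.

\bibitem{mp} J.A. Mingo and W.J. Phillips, \emph{Equivariant triviality
theorems for Hilbert $C^*$-modules}, Proc. Amer. Math. Soc. 91 (1984),
225--230.

\bibitem{sh} D. Shlyakhtenko, \emph{Free quasi-free states}, Pacific J.
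Math. 177 (1997), 329--368.

\bibitem{v} D. Voiculescu, \emph{Circular and semicircular systems and
free product factors}, in: Operator algebras, unitary representations,
enveloping algebras, and invariant theory, Progr. Math. 92, Birkh\"auser,
1990, 45--60.

\end{thebibliography}

\end{document}
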